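\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{assu-nota}[thm]{Assumption--Notation}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\oX}{\overline X}
\newcommand{\oF}{\overline F}
\newcommand{\of}{\overline f}

\numberwithin{equation}{section}

\title[Slope Inequalities for irregular fibrations]{A short proof of the Slope Inequalities for irregular fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
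Barja showed that, for a good class of varieties of maximal Albanese dimension, Clifford-Severi inequalities and Slope Inequalities over curves imply one another. We give a short proof of his theorem, limit cases included. A twist by one fibre turns the comparison between continuous rank and continuous degree into an identity, and Pardini's trick then reduces to the continuity of the volume. The Slope Inequality and all its limit cases follow from one computation with nef divisors, which uses no \'etale covers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $L$ be a big line bundle on an $n$-dimensional variety $X$, and let $a:X\to A$ be a map to an abelian variety. Twisting by a general $\alpha\in{\rm Pic}^0(A)$ gives two numbers against which the volume of $L$ can be measured. One is the {\it continuous rank} $h^0_a(X,L)=h^0(X,L\otimes\alpha)$. The other requires a fibration $f:X\to B$ over a curve: it is the {\it positive continuous degree} $\deg^+_af_*L$, the degree of the biggest nef subbundle of $f_*(L\otimes\alpha)$. Lower bounds for the ratios
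$$
\lambda(L,a)=\frac{\vol(L)}{h^0_a(X,L)},\qquad s(f,L,a)=\frac{\vol(L)}{\deg^+_af_*L}
$$
are known as {\it Clifford-Severi inequalities} and {\it Slope Inequalities}, respectively.

The link between them goes back to Pardini (\cite{P}), who obtained the Severi inequality for surfaces from the slope inequality of \cite{X} by a covering trick. In higher dimension, Clifford-Severi inequalities are due to Barja (\cite{B1}) and Zhang (\cite{Z}), and were refined by Barja, Pardini and Stoppino (\cite{BPS}). Hu and Zhang (\cite{HZ}) proved the corresponding Slope Inequalities for the relative canonical bundle. Barja (\cite{B2}) then showed that the two kinds of inequality are equivalent for any {\it good} class $\cF$ of triplets $(X,L,a)$ of maximal $a$-dimension (see Section 4). Write $\lambda_\cF(n)$ for the infimum of $\lambda(L,a)$ over the $n$-dimensional members of $\cF$, and $s_\cF(n)$ for the infimum of $s(f,L,a)$ over the $n$-dimensional fibred triplets whose general fibre is in $\cF$. For $n\geq 2$, his result reads as follows.

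\bigskip

\noindent{\bf Main Theorem} (Barja). $\lambda_\cF(n)\geq s_\cF(n)\geq n\,\lambda_\cF(n-1)$.

\bigskip

He also described the fibrations of slope exactly $n\,\lambda_\cF(n-1)$. Our aim is to give a simpler proof of the complete statement, \cite[Theorem 4.11]{B2}, which is Theorem \ref{main} below. The outline remains Barja's: Pardini's trick gives the first inequality and Xiao's method gives the second. Three observations remove most of the machinery.

\smallskip

The first is that {\it adding a fibre to $L$ does not change its restriction to the fibres}, while over $\PP^1$ it yields the identity
$$
\deg_a^+f_*(L+F)=h^0_a(X,L).
$$
In \cite{B2} the Slope Inequality is applied to $L$ itself. This leaves a rank term, whose growth along a tower of covers is controlled by the Clifford-Severi theorem of \cite{B1} and by Fujita approximation. We apply it to $L+F$, and the term never appears. In particular, no Clifford-Severi inequality is an input of our proof.

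The second is that {\it nefness is tested on one curve at a time}, and a given curve needs only one $\alpha$, which has degree zero on it. In \cite{B2} the nef divisors of Xiao's method are obtained by choosing a very general twist, reducing to finitely many torsion points, and base changing the whole fibration by a multiplication map, so as to map it to a projective bundle. Here the degree of a line bundle on a curve is all that has to be estimated.

The third is that {\it the limit cases are decided by a single term} of the resulting inequality, provided that for nef $L$ the chain of divisors ends with $L$ itself. This treats the nef and the general case together, and avoids the theorem of Fulger, Koll\'ar and Lehmann (\cite{FKL}) used in \cite{B2}.

\smallskip

We also record that products attain the second bound (Corollary \ref{sharp}).

\bigskip

\noindent{\bf Corollary A}. {\it In the Main Theorem, $s_\cF(n)=n\,\lambda_\cF(n-1)$.}

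\bigskip

Section 2 recalls the continuous invariants and proves the identity above. Section 3 proves the one instance of Xiao's method that we need. Section 4 contains the definition of good classes and the proof of the theorem.

\bigskip

\noindent\underline{Notations and Conventions} All varieties are smooth, connected and projective over $\mathbb C$. Divisors are identified with line bundles, and $L'\leq L$ means that $L-L'$ is effective. References to \cite{B2} are to its arXiv version. Besides resolution of singularities, Bertini's theorem and semicontinuity, we use the following textbook facts.

\begin{itemize}
\item[(N)] A product of nef $\mathbb Q$-divisors has non-negative degree on an effective cycle of the right dimension (\cite[\S1.4]{L}).
\item[(V)] The volume is a continuous function of the numerical class, homogeneous of degree $n$. It is invariant under birational pullback, does not decrease when an effective divisor is added, and equals $D^n$ for nef $D$ (\cite[\S2.2.C]{L}).
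\item[(S)] The pullback of a semistable vector bundle by a finite map of curves is semistable (\cite[Lemma 6.4.12]{L}).
\end{itemize}

\section{The continuous rank and the continuous degree}

In this section we fix the invariants and compare them over $\PP^1$.

\begin{assu-nota}\label{notation}
Let $L$ be a line bundle on a variety $X$ of dimension $n$, and let $a:X\to A$ be a map to an abelian variety of dimension $q$. We keep the letter $a$ for the maps induced on subvarieties and birational models, and the letter $\alpha$ for the pullbacks of $\alpha\in\widehat A={\rm Pic}^0(A)$. The continuous rank
$$
h^0_a(X,L)=\min_{\alpha\in\widehat A}h^0(X,L\otimes\alpha)
$$
is attained on a dense open subset of $\widehat A$.

Given a fibration $f:X\to B$ onto a curve, with general fibre $F$, put $\cE^\alpha=f_*(L\otimes\alpha)$. The ranks and degrees in the Harder-Narasimhan filtration of $\cE^\alpha$ are constant for $\alpha$ in a dense open set $U\subseteq\widehat A$, by generic base change and \cite{Sh}. For $\alpha\in U$, let
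$$
0=\cE^\alpha_0\subsetneq\cE^\alpha_1\subsetneq\dots\subsetneq\cE^\alpha_m=:f_*(L\otimes\alpha)^+
$$
be the part of this filtration with non-negative slopes. Thus $\cE_i^\alpha$ is a subbundle of $\cE^\alpha$, of rank $r_i$ say, and $\cE^\alpha_i/\cE^\alpha_{i-1}$ is semistable of slope $\mu_i$, where $\mu_1>\dots>\mu_m\geq0$. We set $\mu_{m+1}=0$ and $\varepsilon_i=\mu_i-\mu_{i+1}\geq 0$.
\end{assu-nota}

\begin{defn}[\cite{B2}]
The {\it positive continuous degree} of $L$ is
\begin{equation}\label{degree}
\deg^+_af_*L=\deg\cE_m^\alpha=\sum_{i=1}^m\varepsilon_ir_i\qquad(\alpha\in U).
\end{equation}
\end{defn}

If this number is positive, then $m\geq1$ and $\mu_1>0$, and therefore $\varepsilon_1>0$.

\begin{lem}\label{twist}
If $B=\PP^1$, then $\deg^+_af_*(L+F)=h^0_a(X,L)$.
\end{lem}

\begin{proof}
For general $\alpha$ write $\cE^\alpha=\bigoplus_j\cO(e_j)$. Then $f_*((L+F)\otimes\alpha)=\bigoplus_j\cO(e_j+1)$, and both sides equal $\sum_j\max\{e_j+1,0\}$.
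\end{proof}

We call $a$ {\it generating} if $a(X)$ lies in no translate of a proper abelian subvariety. In this case $a^*:\widehat A\to{\rm Pic}^0(X)$ has finite kernel. Let $\nu_d:X^{(d)}\to X$ be the \'etale cover obtained by pulling back multiplication by $d$ on $A$, let $a_d:X^{(d)}\to A$ be the induced map, and put $L^{(d)}=\nu_d^*L$. The next lemma is well known (cf. \cite[Section 2]{BPS}).

\begin{lem}\label{cover}
Let $a$ be generating and let $d$ be prime to the order of $\ker a^*$. Then $X^{(d)}$ is connected and, for every $\mathbb Q$-divisor $D$ on $X$,
$$
h^0_{a_d}(X^{(d)},L^{(d)})=d^{2q}h^0_a(X,L),\qquad\vol(\nu_d^*D)=d^{2q}\vol(D).
$$
\end{lem}

\begin{proof}
For a line bundle $G$ we have $h^0(X^{(d)},\nu_d^*G)=\sum_\tau h^0(X,G\otimes\tau)$, where $\tau$ runs over the $d^{2q}$ points of $d$-torsion of $\widehat A$. Take in turn $G=\cO_X$, $G=L\otimes\alpha$ with $\alpha$ general, and $G=kD$ with $k$ large and divisible. In the last case, a fixed twist changes $h^0(X,kD)$ by $O(k^{n-1})$.
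\end{proof}

\section{Xiao's method without \'etale covers}

We keep the notation of \ref{notation}, and assume $n\geq2$ and $m\geq1$. Following \cite[Section 3]{B2}, for $1\leq i\leq m$ we write $\cI_i\otimes L$ for the image of the evaluation map
$$
\bigoplus_{\alpha\in U}f^*\cE_i^\alpha\otimes\alpha^{-1}\longrightarrow L.
$$
The $\cI_i$ form an increasing chain of nonzero ideal sheaves. Choose a birational morphism $\sigma:\oX\to X$ which makes them all invertible, and put $\of=f\circ\sigma$ and $T_i=\cI_i\cdot\sigma^*L$. So $T_1\leq\dots\leq T_m\leq\sigma^*L$, and there are surjections
\begin{equation}\label{surj}
\bigoplus_{\alpha\in U}\of^*\cE_i^\alpha\otimes\alpha^{-1}\twoheadrightarrow T_i .
\end{equation}
We add a last term to the chain:
$$
(T_{m+1},r_{m+1})=
\begin{cases}
(\sigma^*L,\ \rk\cE^\alpha)&\text{if $L$ is nef,}\\
(T_m,\ r_m)&\text{otherwise,}
\end{cases}
$$
where $\alpha\in U$. Let $\oF$ be the fibre of $\of$ lying over $F$, and let $P_i={T_i}_{|\oF}$. Since $F$ is general, $\oF\to F$ is a birational morphism of smooth varieties and $P_1\leq\dots\leq P_{m+1}\leq\sigma^*(L_{|F})$.

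\begin{prop}\label{xiao}
For $1\leq i\leq m+1$:
\begin{itemize}
\item[(i)] $h^0_a(\oF,P_i)\geq r_i$;
\item[(ii)] $N_i:=T_i-\mu_i\oF$ is nef, and hence so is $P_i$.
\end{itemize}
Moreover,
\begin{equation}\label{xiaoineq}
\vol(L)\geq\sum_{i=1}^m\varepsilon_i\left((n-1)P_i^{n-1}+P_{i+1}^{n-1}\right).
\end{equation}
\end{prop}

\begin{proof}
(i) Let $\alpha\in U$. By construction $\of_*(T_i\otimes\alpha)\subseteq\cE^\alpha$ contains $\cE_i^\alpha$ for $i\leq m$, so it has rank at least $r_i$ for all $i\leq m+1$. By semicontinuity on $B$, $h^0(\oF,P_i\otimes\alpha)\geq r_i$.

\smallskip

(ii) Let $i\leq m$ and let $g:C\to\oX$ be a map from a smooth curve. Put $h=\of\circ g$ and $e=\deg g^*\oF\geq0$. By \eqref{surj}, the map $h^*\cE^\alpha_i\to g^*(T_i\otimes\alpha)$ is nonzero for some $\alpha\in U$. If $j\leq i$ is the first index such that it is nonzero on $h^*\cE_j^\alpha$, we get a nonzero map
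$$
h^*(\cE^\alpha_j/\cE^\alpha_{j-1})\longrightarrow g^*(T_i\otimes\alpha).
$$
The source is semistable of slope $e\mu_j$, by (S) if $e>0$ and because it is trivial if $e=0$. Since $\deg g^*\alpha=0$, it follows that $\deg g^*T_i\geq e\mu_j\geq e\mu_i$. So $N_i$ is nef. Finally $N_{m+1}$ is nef, being either the pullback of a nef $L$ or $N_m+\mu_m\oF$.

\smallskip

For the last assertion, note that $N_{i+1}-N_i$ is the sum of $\varepsilon_i\oF$ and the effective divisor $T_{i+1}-T_i$. Using (N), first on $\oX$ and then on $\oF$, where $P_i\leq P_{i+1}$, we find
\begin{align*}
N_{i+1}^n-N_i^n&=(N_{i+1}-N_i)\sum_{k=0}^{n-1}N_{i+1}^kN_i^{n-1-k}\\
&\geq\varepsilon_i\sum_{k=0}^{n-1}P_{i+1}^kP_i^{n-1-k}\geq\varepsilon_i\left((n-1)P_i^{n-1}+P_{i+1}^{n-1}\right).
\end{align*}
Now sum over $1\leq i\leq m$, and use $N_1^n\geq0$ and $N_{m+1}^n=\vol(T_{m+1})\leq\vol(L)$.
\end{proof}

\begin{rem}
With $T_{m+1}=T_m$, and up to a twist of $L$, the statement of Proposition \ref{xiao} is contained in \cite[Section 3]{B2}. Our proof of (ii) is the usual argument for Miyaoka's nefness criterion (\cite{M}), run on $\oX$ instead of a projective bundle. The telescoping sum is Xiao's (\cite{X}), extended to higher dimension by Ohno and Konno; see \cite[\S2.3]{BS} and \cite{CTV}. Ending the chain with a nef $L$ is also taken from the classical form of the method.
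\end{rem}

\section{Slope inequalities and their limit cases}

The definitions below are those of \cite[Section 4]{B2}. A {\it triplet} $(X,L,a)$ consists of a variety $X$, a nontrivial generating map $a:X\to A$, and a big line bundle $L$ with $h^0_a(X,L)>0$. It has {\it maximal $a$-dimension} if $\dim a(X)=\dim X$. When $a$ is restricted to a subvariety, $A$ is replaced by the smallest translate of an abelian subvariety containing the image. This does not affect continuous ranks.

\begin{defn}\label{good}
A class $\cF$ of triplets is {\it good} if, along with any $(X,L,a)$, it contains:
\begin{itemize}
\item[(1)] its pullback by any birational morphism $\oX\to X$;
\item[(2)] its connected covers $(X^{(d)},L^{(d)},a_d)$;
\item[(3)] $(X,L',a)$, whenever $L'\leq L$ and $h^0_a(X,L')>0$;
\item[(4)] $(M,L_{|M},a)$, for $M$ general in any base point free linear system on $X$.
\end{itemize}
\end{defn}

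\begin{defn}
Let $(X,L,a)$ be any triplet. A fibration $f:X\to B$ onto a curve is {\it of type $\cF$} if $(F,L_{|F},a)\in\cF$ for a general fibre $F$. Such a fibration is {\it irregular}, that is, $a(F)$ is not a point. We put
\begin{align*}
\lambda_\cF(n)&=\inf\{\lambda(L,a)\mid(X,L,a)\in\cF,\ \dim X=n\},\\
s_\cF(n)&=\inf\{s(f,L,a)\mid f\text{ of type }\cF,\ \dim X=n\},
\end{align*}
with the convention that $s(f,L,a)=+\infty$ when $\deg^+_af_*L=0$.
\end{defn}

\begin{thm}[Barja]\label{main}
Let $\cF$ be a good class whose members have maximal $a$-dimension, and let $n\geq2$.
\begin{itemize}
\item[(i)] $s_\cF(n)\geq n\,\lambda_\cF(n-1)$.

\smallskip

\item[(ii)] $\lambda_\cF(n)\geq s_\cF(n)$.

\smallskip

\item[(iii)] Suppose that an $n$-dimensional triplet $(X,L,a)$ has a fibration $f$ of type $\cF$ with $s(f,L,a)=n\lambda$, where $\lambda\leq\lambda_\cF(n-1)$. Then $f_*(L\otimes\alpha)^+$ is semistable for general $\alpha$, and on a birational model $\sigma:\oF\to F$ there is a line bundle $L'_F\leq\sigma^*(L_{|F})$ with
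$$
\lambda=\lambda_\cF(n-1)=\lambda(L'_F,a).
$$

\item[(iv)] If moreover $L$ is nef, then $f_*(L\otimes\alpha)$ is nef and semistable for general $\alpha$, and $\lambda=\lambda_\cF(n-1)=\lambda(L_{|F},a)$.
\end{itemize}
\end{thm}

\begin{rem}
In \cite{B2} the birational model in (iii) is left implicit: the line bundle $L'_F$ constructed there also lives on $\oF$. A fibration on a triplet that itself lies in $\cF$ is of type $\cF$, by condition (4), read component by component, for the pullback of a very ample system on $B$. So (iii) and (iv) cover that case too. The proof below uses (4) only for connected $M$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $f$ be of type $\cF$ and put $\lambda=\lambda_\cF(n-1)$. We may assume $\deg_a^+f_*L>0$, and we use the notation of Section 3. Since $h^0_a(\oF,P_i)\geq r_i>0$, conditions (1) and (3) give $(\oF,P_i,a)\in\cF$. As $P_i$ is nef, this implies
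\begin{equation}\label{fibre}
P_i^{n-1}\geq\lambda\,h^0_a(\oF,P_i)\geq\lambda\,r_i\qquad(1\leq i\leq m+1).
\end{equation}
Substituting in \eqref{xiaoineq} and using \eqref{degree}, we get
\begin{equation}\label{master}
\vol(L)\geq n\lambda\deg^+_af_*L+\sum_{i=1}^m\varepsilon_i\left(P_{i+1}^{n-1}-\lambda\,r_i\right).
\end{equation}
Every term of the sum is non-negative by \eqref{fibre}, because $r_{i+1}\geq r_i$.

\medskip

\noindent(ii) Let $(X,L,a)\in\cF$ have dimension $n$, let $H$ be very ample on $A$, and take $d$ as in Lemma \ref{cover}. The line bundle
$$
M=a_d^*H\equiv d^{-2}\nu_d^*a^*H
$$
on $X^{(d)}$ is base point free, and it is big because $a_d$ is generically finite. By Bertini's theorem, a general pencil in $|M|$ has smooth connected general member and smooth base locus of codimension two. Blowing up this locus gives $\pi:Y\to X^{(d)}$ and a fibration $f:Y\to\PP^1$, whose fibres $F$ are the members of the pencil and satisfy $F\leq\pi^*M$.

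Consider the triplet $(Y,D,a_d)$ with $D=\pi^*L^{(d)}+F$. Since $D_{|F}=L^{(d)}_{|F}$, conditions (2) and (4) show that $f$ is of type $\cF$ for this triplet. Lemma \ref{twist} gives $\deg^+_{a_d}f_*D=h^0_{a_d}(X^{(d)},L^{(d)})$. Hence, by (V) and Lemma \ref{cover},
$$
s_\cF(n)\leq s(f,D,a_d)\leq\frac{\vol(L^{(d)}+M)}{h^0_{a_d}(X^{(d)},L^{(d)})}=\frac{\vol(L+d^{-2}a^*H)}{h^0_a(X,L)}.
$$
By continuity of the volume, the last term tends to $\lambda(L,a)$ as $d\to\infty$.

\medskip

\noindent(iii) By (i) we have $\lambda=\lambda_\cF(n-1)$. This number is finite since the fibre is in $\cF$, and positive since $L$ is big. So $\deg^+_af_*L>0$ and $\varepsilon_1>0$. The sum in \eqref{master} must vanish, and its first term gives $P_2^{n-1}=\lambda r_1$. By \eqref{fibre},
$$
\lambda\,r_1=P_2^{n-1}\geq\lambda\,h^0_a(\oF,P_2)\geq\lambda\,r_2\geq\lambda\,r_1,
$$
so equality holds throughout. Thus $L'_F=P_2$ satisfies $\lambda(L'_F,a)=\lambda$. Also $r_2=r_1$, which forces $m=1$. This means that $f_*(L\otimes\alpha)^+=\cE_1^\alpha$ is semistable for $\alpha\in U$.

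\medskip

\noindent(iv) Since $m=1$ and $L$ is nef, we have by definition $P_2=\sigma^*(L_{|F})$ and $r_2=\rk\cE^\alpha$. So the equalities just obtained say that $\lambda(L_{|F},a)=\lambda$ and that the subbundle $\cE_1^\alpha$ is the whole of $\cE^\alpha$. Hence $\cE^\alpha$ is semistable of slope $\mu_1>0$. By (S), the line bundle quotients of its pullbacks to curves have non-negative degree, so it is nef.
\end{proof}

\begin{cor}\label{sharp}
Under the hypotheses of Theorem \ref{main}, $s_\cF(n)=n\,\lambda_\cF(n-1)$.
\end{cor}

\begin{proof}
Let $(F,P,a)\in\cF$ have dimension $n-1$. On $X=F\times\PP^1$ take $L=P\boxtimes\cO(1)$ and the map to $A$ induced by $a$. The projection $f:X\to\PP^1$ is of type $\cF$. We have $\vol(L)=n\vol(P)$ and $f_*(L\otimes\alpha)=H^0(F,P\otimes\alpha)\otimes\cO(1)$, so $s(f,L,a)=n\,\lambda(P,a)$. Therefore $s_\cF(n)\leq n\,\lambda_\cF(n-1)$, and Theorem \ref{main} (i) is the opposite inequality.
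\end{proof}

\end{document}
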